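\documentclass{elsarticle}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{A short proof of the difference Picard theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a meromorphic function $f:\C^n\to\P^1$, for which the
pre-images of three distinct values are forward invariant under $z\mapsto z+c$,
either has period $c$ or satisfies $T(r+30n|c|,f)\geq 2T(r,f)$ for all large
$r$. This contains Korhonen's difference Picard theorem, where the hyper-order
is assumed to be less than $2/3$, and its later extensions to functions of
subexponential characteristic. The proof rests on the sub-mean value inequality
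for subharmonic functions. It uses neither the lemma on the logarithmic
difference nor a second main theorem.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper aims to give a short and direct proof of the difference Picard
theorem of Korhonen \cite[Theorem~2.1]{korhonen:12}. That theorem concerns a
meromorphic function $f:\C^n\to\P^1$ whose hyper-order
\begin{equation*}
\varsigma(f)=\limsup_{r\to\infty}\frac{\log^+\log^+ T(r,f)}{\log r}
\end{equation*}
is less than $2/3$, where $T(r,f)$ denotes the Nevanlinna characteristic. It
asserts that $f$ has period $c\in\C^n$ as soon as the pre-images of three
distinct values are forward invariant under the translation $\tau(z)=z+c$. We
will obtain it from a stronger statement, namely that the characteristic of a
non-periodic function with three such values grows at least exponentially.

The idea is that forward invariance makes certain quotients $g(z+c)/g(z)$
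\emph{entire}. The logarithm of the modulus of such a quotient is therefore at
most its average over a large ball. This average is the difference of the
averages of $\log|g|$ over two balls which nearly coincide, and so it is small
compared with $T(r,f)$, unless $T(r,f)$ grows exponentially. On the other hand,
a non-periodic $f$ is a rational expression in three of these quotients, so they
cannot all be small.

Section~\ref{picardsec} reviews earlier work and states the main result
(Theorem~\ref{picard}). The one estimate that we need (Theorem~\ref{quot}) is
formulated in Section~\ref{quotsec}, together with the notation and the textbook
facts on which we rely. These two theorems are proved, in reverse order, in
Sections~\ref{quotproof} and~\ref{picardproof}.

\section{A quantitative difference Picard theorem}\label{picardsec}

The difference analogue of Picard's theorem originates in the work of Halburd
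and Korhonen \cite{halburdk:06AASFM} on meromorphic functions of finite order in
the plane. Korhonen \cite{korhonen:12} proved it in $\C^n$ for
$\varsigma(f)<2/3$. Versions for hyper-order less than one, with values in
projective space, were given by Halburd, Korhonen and Tohge \cite{halburdkt:14}
for $n=1$, and by Cao and Korhonen \cite{caok:16} for all $n$. Cao and Xu
\cite{caox:20}, building on work of Zheng and Korhonen \cite{zhengk:20}, noted
that the condition $\log T(r,f)=o(r)$ suffices. All of these proofs pass through
the lemma on the logarithmic difference and a difference form of the second main
theorem.

Write $f=f_1/f_0$, where $f_0\not\equiv0$ and $f_1$ are entire and their common
zero set $I_f$ has codimension at least two (it is empty if $n=1$). For a
non-constant $f$, the pre-image of $a\in\P^1$ is the zero set of
\begin{equation*}
\varphi_a=f_1-af_0\quad (a\in\C),\qquad \varphi_\infty=f_0,
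\end{equation*}
counted with multiplicity. As in \cite{korhonen:12}, it is called \emph{forward
invariant} with respect to $\tau$ if
$\tau(f^{-1}(\{a\}))\subset f^{-1}(\{a\})$ as multisets. In other words, the
multiplicity of $\varphi_a$ at $z+c$ is at least its multiplicity at $z$. A
meromorphic function with non-negative divisor is holomorphic, so this says that
\begin{equation}\label{invariance}
\varphi_a(z+c)/\varphi_a(z)\quad\textrm{is entire.}
\end{equation}
Whether the points of $I_f$ are counted in the pre-image makes no difference,
since holomorphic functions extend across analytic sets of codimension at least
two.

\begin{theorem}\label{picard}
Let $c\in\C^n$, and suppose that three distinct values of a meromorphic function
$f:\C^n\to\P^1$ have forward invariant pre-images with respect to $\tau(z)=z+c$.
If $f\circ\tau\not\equiv f$, then
\begin{equation}\label{doubling}
T(r+30n|c|,f)\geq 2\,T(r,f)
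\end{equation}
for all sufficiently large $r$, and
\begin{equation}\label{type}
\liminf_{r\to\infty}\frac{\log T(r,f)}{r}\geq\frac{\log 2}{30n|c|}.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{picardproof}. If $\varsigma(f)<1$, then
$\log^+T(r,f)=o(r)$, which is incompatible with \eqref{type}. Hence
\cite[Theorem~2.1]{korhonen:12} is contained in the following corollary.

\begin{corollary}\label{cor}
Suppose that three distinct values of a meromorphic function $f:\C^n\to\P^1$
have forward invariant pre-images with respect to $\tau(z)=z+c$. If
$\liminf_{r\to\infty}r^{-1}\log^+T(r,f)=0$, and in particular if
$\varsigma(f)<1$, then $f$ has period~$c$.
\end{corollary}

An example taken from \cite{halburdkt:14} shows that \eqref{type} is sharp apart
from the factor $30n$. Let $f(z)=\exp(\exp z_1)$ and $c=(\log2,0,\ldots,0)$, so
that $f\circ\tau=f^2\not\equiv f$. The values $0$ and $\infty$ are omitted, and
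the pre-image of $1$ is forward invariant because $(f\circ\tau-1)/(f-1)=f+1$.
Since $T(r,f)\leq e^r$, the left side of \eqref{type} is at most
$1=(\log 2)/|c|$.

\section{Entire difference quotients}\label{quotsec}

The lemma on the logarithmic difference, due to Halburd and Korhonen
\cite{halburdk:06JMAA} and to Chiang and Feng \cite{chiangf:08}, bounds the
proximity function of $f(z+c)/f(z)$ for a general meromorphic $f$ of restricted
growth. It is proved by estimating the kernels in the Poisson--Jensen formula.
In \cite{korhonen:12,caox:20} these estimates are carried to $\C^n$ by fiber
integration and combined with Borel type growth lemmas, which introduce
exceptional sets. A version for differences of subharmonic functions in the
plane is given in \cite{zhengk:20}. By \eqref{invariance} we only have to deal
with entire quotients, and for these none of this machinery is needed.

Let $B_n(r)=\{z\in\C^n:|z|<r\}$, let $\sigma_n$ be the rotation invariant
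probability measure on $\partial B_n(r)$, and put
\begin{equation*}
\mu(r,v)=\int\limits_{\partial B_n(r)}v(z)\,\sigma_n(z).
\end{equation*}
Subharmonic functions are defined on $\C^n=\R^{2n}$ and are not identically
$-\infty$. We use the following basic facts about them (see, e.g.,
\cite{haymank:76}). If $g\not\equiv0$ is entire, then $\log|g|$ is subharmonic,
and the maximum of finitely many subharmonic functions is subharmonic. A
subharmonic function $v$ is locally integrable and locally bounded above, and
$v(z)$ is at most the average of $v$ over any sphere or ball centered at $z$.
The mean $\mu(r,v)$ is finite and non-decreasing for $r>0$.

From Nevanlinna theory we need only two standard facts (see, e.g.,
\cite{noguchiw:14}). The first is the formula
\begin{equation}\label{cartan}
T(r,f)=\mu\bigl(r,\log\max\{|f_0|,|f_1|\}\bigr)+O(1),\qquad r\to\infty,
\end{equation}
which is obtained by adding $m(r,f)=\mu(r,\log^+|f|)$ to Jensen's formula
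$N(r,f)=\mu(r,\log|f_0|)+O(1)$. The second is that $T(r,f)\to\infty$ when $f$ is
non-constant.

\begin{theorem}\label{quot}
Let $c\in\C^n$, and let $g_1,g_2,g_3$ be entire functions in $\C^n$, none
identically zero, such that the quotients $h_j(z)=g_j(z+c)/g_j(z)$ are entire.
Put $u=\max_j\log|g_j|$. For $R>|c|$, let
\begin{equation*}
\theta=\left(1+\frac{|c|}{R}\right)^{2n}-\left(1-\frac{|c|}{R}\right)^{2n}.
\end{equation*}
Then there is a constant $C$, independent of $r$, such that for all $r>0$
\begin{equation}\label{quotineq}
\mu\Bigl(r,\max_j\log|h_j|\Bigr)\leq 3\theta\,\mu(r+R+|c|,u)+C.
\end{equation}
\end{theorem}

The comparison of two overlapping balls in the proof below is borrowed from
Nelson's proof of Liouville's theorem \cite{nelson:61}.

\section{Proof of Theorem \ref{quot}}\label{quotproof}

Let $\lambda$ be Lebesgue measure and let $B=B_n(R)$. The two sets
\begin{equation*}
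P=(B+c)\setminus B,\qquad Q=B\setminus(B+c)
\end{equation*}
are contained in the shell $K=\{w:R-|c|\leq|w|\leq R+|c|\}$, and
$\lambda(K)=\theta\lambda(B)$. For a subharmonic function $v$ and a measurable
set $E\subset K$, define the finite continuous function
\begin{equation*}
A_Ev(z)=\frac{1}{\lambda(B)}\int_E v(z+w)\,d\lambda(w).
\end{equation*}
Its spherical means satisfy, for all $r>0$,
\begin{align}
\mu(r,A_Ev)&\geq A_Ev(0),\label{lower}\\
\mu(r,A_Kv)&\leq\theta\,\mu(r+R+|c|,v).\label{upper}
\end{align}
To get \eqref{lower}, integrate the inequality
$\mu(r,v(\,\cdot+w))\geq v(w)$ over $w\in E$. To get \eqref{upper}, note that
$K$, $\lambda$ and $\sigma_n$ are rotation invariant, so the left side does not
change when $v$ is composed with a rotation. Averaging over all rotations, we may
thus replace $v(z+w)$ in the integral by $\mu(|z+w|,v)$, and this is at most
$\mu(r+R+|c|,v)$ for $|z|=r$ and $w\in K$. In both cases the order of
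integration may be changed because $v$ is locally bounded above.

Now put $v_j=\log|g_j|$. Since $h_j$ is entire, the sub-mean value inequality
gives
\begin{equation}\label{key}
\begin{split}
\log|h_j(z)|&\leq\frac{1}{\lambda(B)}\int_B
\bigl(v_j(z+w+c)-v_j(z+w)\bigr)\,d\lambda(w)\\
&=A_Pv_j(z)-A_Qv_j(z),
\end{split}
\end{equation}
where the integrals of $v_j(z+w)$ over $B\cap(B+c)$ have cancelled. To obtain a
bound which does not depend on $j$, let $s=\log|g_1g_2g_3|$. Then $v_j\leq u$
and $-v_j\leq 2u-s$ almost everywhere, and so \eqref{key} yields
\begin{equation*}
\begin{split}
\max_j\log|h_j|&\leq A_Pu+2A_Qu-A_Qs\\
&=3A_Ku-\bigl(A_{K\setminus P}\,u+2A_{K\setminus Q}\,u+A_Qs\bigr).
\end{split}
\end{equation*}
Take the mean over $\partial B_n(r)$, and apply \eqref{upper} to $A_Ku$ and
\eqref{lower} to each of the three terms in parentheses. This gives
\eqref{quotineq} with
$C=-A_{K\setminus P}\,u(0)-2A_{K\setminus Q}\,u(0)-A_Qs(0)$.
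\hfill$\Box$

\section{Proof of Theorem \ref{picard}}\label{picardproof}

Since $f\circ\tau\not\equiv f$, the function $f$ is non-constant and $c\neq0$.
Let $a_1,a_2,a_3$ be the three values. The functions $\varphi_{a_j}$ are
pairwise independent linear forms in $f_0$ and $f_1$, so suitable non-zero
constant multiples $g_j$ of them satisfy
\begin{equation}\label{sum}
g_1+g_2+g_3=0.
\end{equation}
No $g_j$ vanishes identically, and $(g_1,g_2)$ is obtained from $(f_0,f_1)$ by
an invertible linear map. Therefore the common zero set of $g_1$ and $g_2$ is
$I_f$, the function $f$ is a M\"obius transform of $g_1/g_2$, and by
\eqref{cartan} the function $u=\max_j\log|g_j|$ satisfies
\begin{equation}\label{Tu}
\mu(r,u)=T(r,f)+O(1).
\end{equation}

By \eqref{invariance}, the quotients $h_j(z)=g_j(z+c)/g_j(z)$ are entire.
Shifting \eqref{sum} by $c$ gives $h_1g_1+h_2g_2+h_3g_3=0$. Eliminating first
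$g_3$ and then $g_1$ between this equation and \eqref{sum}, we obtain
\begin{equation}\label{G}
G:=\frac{h_3-h_2}{g_1}=\frac{h_1-h_3}{g_2}=\frac{h_2-h_1}{g_3}.
\end{equation}
(This is the reciprocal of the auxiliary function $L$ in
\cite[Theorem~2.1]{halburdkt:14}.) The first two expressions show that $G$ is
holomorphic outside $I_f$, and hence entire. Moreover $G\not\equiv0$, for
otherwise $h_1\equiv h_2$, and then $g_1/g_2$ and $f$ would have period $c$.
Thus $\mu(r,\log|G|)$ is bounded below for $r\geq1$. By \eqref{G},
\begin{equation*}
u+\log|G|\leq\max_j\log|h_j|+\log2.
\end{equation*}
Taking means and applying Theorem~\ref{quot}, we find for each fixed $R>|c|$
that
\begin{equation}\label{final}
\mu(r,u)\leq3\theta\,\mu(r+R+|c|,u)+O(1),\qquad r\geq1.
\end{equation}

Choose $R=29n|c|$ and put $d=30n|c|$, so that $R+|c|\leq d$. With $t=1/(29n)$,
the mean value theorem and the inequality $e^x\leq1/(1-x)$ for $x<1$ give
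\begin{equation*}
\theta\leq4nt(1+t)^{2n-1}\leq\frac{4}{29}\,e^{2/29}\leq\frac{4}{27}.
\end{equation*}
As $\mu(r,u)$ is non-decreasing, \eqref{Tu} and \eqref{final} now imply
\begin{equation*}
T(r,f)\leq\frac49\,T(r+d,f)+O(1),\qquad r\to\infty.
\end{equation*}
Since $T(r,f)\to\infty$, there is an $r_0$ such that $T(r,f)\geq1$ and
$T(r+d,f)\geq2T(r,f)$ for all $r\geq r_0$. This is \eqref{doubling}. Iterating
it gives $T(r,f)\geq2^{\lfloor(r-r_0)/d\rfloor}$ for $r\geq r_0$, and
\eqref{type} follows. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{caok:16}
T.~Cao and R.~Korhonen, \emph{A new version of the second main theorem for
meromorphic mappings intersecting hyperplanes in several complex variables},
J. Math. Anal. Appl. \textbf{444} (2016), 1114--1132; arXiv:1601.05716.

\bibitem{caox:20}
T.~Cao and L.~Xu, \emph{Logarithmic difference lemma in several complex
variables and partial difference equations}, Ann. Mat. Pura Appl. \textbf{199}
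(2020), 767--794; arXiv:1806.05423.

\bibitem{chiangf:08}
Y.-M. Chiang and S.-J. Feng, \emph{On the Nevanlinna characteristic of
$f(z+\eta)$ and difference equations in the complex plane}, Ramanujan J.
\textbf{16} (2008), 105--129.

\bibitem{halburdk:06JMAA}
R.~G. Halburd and R.~J. Korhonen, \emph{Difference analogue of the lemma on the
logarithmic derivative with applications to difference equations}, J. Math.
Anal. Appl. \textbf{314} (2006), 477--487.

\bibitem{halburdk:06AASFM}
R.~G. Halburd and R.~J. Korhonen, \emph{Nevanlinna theory for the difference
operator}, Ann. Acad. Sci. Fenn. Math. \textbf{31} (2006), 463--478.

\bibitem{halburdkt:14}
R.~Halburd, R.~Korhonen and K.~Tohge, \emph{Holomorphic curves with
shift-invariant hyperplane preimages}, Trans. Amer. Math. Soc. \textbf{366}
(2014), 4267--4298; arXiv:0903.3236.

\bibitem{haymank:76}
W.~K. Hayman and P.~B. Kennedy, \emph{Subharmonic Functions, Vol.~I}, Academic
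Press, London, 1976.

\bibitem{korhonen:12}
R.~Korhonen, \emph{A difference Picard theorem for meromorphic functions of
several variables}, Comput. Methods Funct. Theory \textbf{12} (2012), 343--361;
arXiv:0903.3857.

\bibitem{nelson:61}
E.~Nelson, \emph{A proof of Liouville's theorem}, Proc. Amer. Math. Soc.
\textbf{12} (1961), 995.

\bibitem{noguchiw:14}
J.~Noguchi and J.~Winkelmann, \emph{Nevanlinna Theory in Several Complex
Variables and Diophantine Approximation}, Springer, Tokyo, 2014.

\bibitem{zhengk:20}
J.~Zheng and R.~Korhonen, \emph{Studies of differences from the point of view of
Nevanlinna theory}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4285--4318;
arXiv:1806.00212.

\end{thebibliography}

\end{document}
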